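\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exintro}[thmintro]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\da}[1]{\operatorname{DA}_{#1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\fin}{\mathrm{fin}}

\title{Splittings of Artin groups over spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

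\begin{abstract}
We show that a non-spherical Artin group splits over a subgroup isomorphic to a spherical Artin group exactly when some spherical subgraph separates its defining graph. For every Artin group we decide whether it splits over a subgroup with no non-Abelian free subgroup, and for biconnected graphs on at least four vertices we list the dihedral Artin groups over which it splits. As an application, the parabolic subgroups supported on chunks, the maximal subgraphs which no spherical subgraph separates, are isomorphism invariants of all Artin groups. This extends the work of Jones, Mangioni and Sartori on cyclic splittings, and proves the first of the two conditions in Jones's chunk-rigidity conjecture.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Gamma$ be a non-empty finite simplicial graph in which each edge $\{a,b\}$ carries an integer $m_{ab}\ge2$. The \emph{Artin group} $A_\Gamma$ is generated by the vertices, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. Making the generators into involutions gives the Coxeter group $W_\Gamma$. When $W_\Gamma$ is finite, $\Gamma$ and $A_\Gamma$ are called \emph{spherical}. Examples are free Abelian groups, braid groups, and the dihedral Artin groups $\da n$, defined by a single edge labelled $n\geq 2$.

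A full subgraph $\Sigma$ which separates $\Gamma$ gives a \emph{visual} splitting of $A_\Gamma$ over $A_\Sigma$. We study how far the abstract group remembers these separations. For right-angled Artin groups, Clay \cite{Clay} treated cyclic splittings and Groves and Hull \cite{GH} Abelian ones. For arbitrary labels, Jones, Mangioni and Sartori \cite{JMS} proved that, if $\Gamma$ is connected and has at least three vertices, then a splitting over a virtually cyclic group forces a separating vertex. They suggested that there should be a version for spherical edge groups, with consequences for the isomorphism problem. We prove such a version.

\subsection*{Spherical splittings of Artin groups}
By a \emph{spherical subgroup} of $A_\Gamma$ we mean any subgroup which is abstractly isomorphic to a spherical Artin group; it need not be parabolic. The empty subgraph counts as spherical.

\begin{thmintro}[see Theorem~\ref{thm:main}]\label{intro:main}
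The group $A_\Gamma$ splits over a subgroup of a spherical subgroup if and only if $\Gamma$ is spherical or has a separating spherical subgraph. If $\Gamma$ is not spherical, the following are equivalent:
\begin{enumerate}
\item $A_\Gamma$ splits over a spherical subgroup;
\item $\Gamma$ has a separating spherical subgraph;
\item $W_\Gamma$ has more than one end.
\end{enumerate}
\end{thmintro}

The equivalence of (2) and (3) is known \cite{MT}, \cite[Section 8.7]{Davis}. As in \cite{Clay,GH,JMS}, we distinguish whether or not all the generators are elliptic in a given tree. In those papers it then suffices to find a large enough subgroup fixing an edge. That cannot work for spherical groups, which contain non-Abelian free groups and many other non-spherical Artin groups. We use instead that a spherical Artin group becomes Abelian once the roots of its central elements are killed. The main step is to control the images in $W_\Gamma$ of the roots of an element of $A_\Gamma$ (Proposition~\ref{prop:roots}). We do not use the recently announced proofs of the $K(\pi,1)$ and parabolic intersection conjectures \cite{OAI}.

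\subsection*{Abelian and dihedral splittings}
For smaller edge groups the conclusions are sharper. An \emph{Abelian clique} is a complete subgraph, possibly empty, with all labels $2$. We call $\Gamma$ \emph{exceptional} if it is complete and has at most one label different from $2$.

\begin{thmintro}[see Section~\ref{sec:small}]\label{intro:abelian}
The group $A_\Gamma$ splits over a subgroup not containing the free group $F_2$ if and only if $\Gamma$ is exceptional or has a separating Abelian clique. Moreover, for every $n\ge0$ the following are equivalent:
\begin{enumerate}
\item $A_\Gamma$ splits over a subgroup containing neither $F_2$ nor $\Z^{n+1}$;
\item $A_\Gamma$ splits over $\Z^k$ for some $0\le k\le n$;
\item $\Gamma$ has a separating Abelian clique on at most $n$ vertices, or is exceptional on at most $n+1$ vertices.
\end{enumerate}
\end{thmintro}

The case $n=1$ recovers the splitting theorem of \cite{JMS}, and the right-angled case recovers that of \cite{GH}. For braid groups, a stronger statement is due to Zaremsky \cite{Zar}.

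In \cite{JMS} it is also asked when $A_\Gamma$ splits over a given $\da n$. We answer this when $\Gamma$ has at least four vertices and $A_\Gamma$ has no cyclic splitting.

\begin{thmintro}[see Section~\ref{sec:small}]\label{intro:dihedral}
Suppose that $\Gamma$ is connected, has at least four vertices, and has no separating vertex. For $n\ge2$, the group $A_\Gamma$ splits over a subgroup isomorphic to $\da n$ if and only if $\Gamma$ has a separating edge labelled $n$.
\end{thmintro}

\subsection*{Isomorphism invariance of chunk parabolics}
A \emph{chunk} of $\Gamma$ is a full subgraph which has no separating spherical subgraph and is maximal with this property. The chunks give the vertex groups of a splitting of $A_\Gamma$, and this is a JSJ decomposition relative to the generators whose star is spherical (Theorem~\ref{thm:JSJ}).

A chunk $\Lambda$ is \emph{toral} if it is spherical and $\Lambda=\Sigma\sqcup\{v\}$, where $v$ commutes with $\Sigma$ and lies in no other chunk, while $\Sigma$ is contained in another chunk. We call $v$ the \emph{tip} and $\Sigma$ the \emph{base}. These generalise the toral leaves of \cite{JMS}.

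\begin{thmintro}[see Section~\ref{sec:iso}]\label{intro:iso}
Given an isomorphism $\varphi\colon A_\Gamma\to A_{\Gamma'}$, there is a bijection $\Lambda\mapsto\Lambda'$ from the chunks of $\Gamma$ to those of $\Gamma'$ such that:
\begin{enumerate}
\item $A_\Lambda\cong A_{\Lambda'}$, and $\Lambda$ is spherical (resp.\ toral) if and only if $\Lambda'$ is;
\item if $\Lambda$ is not toral, then $\varphi(A_\Lambda)$ is conjugate to $A_{\Lambda'}$;
\item if $\Lambda,\Lambda'$ are toral with bases $\Sigma,\Sigma'$, then $\varphi(A_\Sigma)$ is conjugate to $A_{\Sigma'}$.
\end{enumerate}
In particular, $W_\Gamma$ is one-ended if and only if $W_{\Gamma'}$ is.
\end{thmintro}

The exception in (2) is needed already for $F_2\times\Z$. The corresponding result of \cite{JMS} concerns the larger pieces obtained by cutting $\Gamma$ along vertices only.

\begin{exintro}
Glue two complete graphs on four vertices along a triangle. To define $\Gamma$, label that triangle $(2,3,5)$, one further edge $7$, and all remaining edges $3$. To define $\Gamma'$, exchange the labels $5$ and $7$. Neither graph is separated by a vertex or an edge. However, $\Gamma$ has two chunks and $\Gamma'$ has one, so $A_\Gamma\not\cong A_{\Gamma'}$.
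\end{exintro}

Jones conjectured that all Artin groups of large type (all labels at least $3$) are \emph{chunk-rigid} \cite[Conjecture 3.4]{JonesVF}. This means that isomorphisms preserve chunk parabolics, and that chunk parabolics other than even edges have finite outer automorphism group \cite[Definition 2.34]{JonesVCD}. The conjecture holds for triangle-free graphs \cite{Crisp} and when all labels are at least $6$ \cite{BMV}. In general, even the first condition is recorded as open in \cite[Section 2.6]{JonesVCD}. Connected graphs of large type have no toral chunks, so we obtain:

\begin{corintro}
Every isomorphism between one-ended Artin groups of large type sends chunk parabolics to chunk parabolics.
\end{corintro}

\subsection*{Future directions}
Three cases are left open. For spherical $\Gamma$, we do not decide when the edge group can be taken to be spherical, rather than contained in a spherical subgroup. We do not list the dihedral edge groups when $\Gamma$ is a spherical triangle or has a separating vertex. Finally, an absolute JSJ decomposition for every $\Gamma$ would require an understanding of how the spherical chunk parabolics split further.

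\subsection*{Organisation of the paper}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:walls} studies roots by means of walls, and Section~\ref{sec:spherical} proves Theorem~\ref{intro:main}. Theorems~\ref{intro:abelian} and~\ref{intro:dihedral} are proved in Section~\ref{sec:small}. The decomposition into chunks is built in Section~\ref{sec:JSJ} and used in Section~\ref{sec:iso} to prove Theorem~\ref{intro:iso}.

\section{Background}\label{sec:background}

\begin{notation}
We write $S$ for the vertex set of $\Gamma$, and identify subsets of $S$ with full subgraphs. A subset $\Sigma\subseteq X$ \emph{separates} $X$ if $X-\Sigma$ has at least two connected components. The set of neighbours of $v$ is $\lk(v)$, and $\st(v)=\lk(v)\cup\{v\}$. We put $A=A_\Gamma$ and $W=W_\Gamma$, and denote the projection by $\pi\colon A\to W$, $g\mapsto\bar g$. Elements of $\ker\pi$ are \emph{pure}. Any reduced word for $w\in W$ defines the same \emph{positive lift} $\tilde w\in A$.

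The subgroups $A_X$ and $W_X$ generated by $X\subseteq S$ are the Artin and Coxeter groups of $X$ \cite{vdL,Bourbaki}; their conjugates are called \emph{parabolic}. We say that $X$ is \emph{irreducible} if it has no partition into two non-empty commuting sets. We write $X^\perp$ for the set of $s\in S-X$ which commute with all of $X$.
\end{notation}

\subsection{Coxeter groups}
We use the following standard facts \cite{Bourbaki,Davis,Krammer}. The group $W$ is virtually torsion-free and has finite centre. Each of its finite subgroups lies in a finite parabolic subgroup. Intersections of parabolic subgroups are parabolic, so every subset $B\subseteq W$ lies in a smallest parabolic subgroup $\Pc(B)$. A parabolic subgroup contained in another one is parabolic in it.

Each parabolic subgroup decomposes as $Q=Q_\fin\times Q_\infty$, where $Q_\fin$ and $Q_\infty$ are the products of its finite and infinite irreducible factors. If $Q\le Q'$ then $Q_\infty\le Q'_\infty$. We call $Q$ \emph{essential} if $Q=Q_\infty$. By \cite{Deodhar}, \cite[Section 3.1]{Krammer}, if $W_X$ is essential then
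\begin{equation}\label{eq:normaliser}
C_W(W_X)=W_{X^\perp}\qquad\text{and}\qquad N_W(W_X)=W_X\times W_{X^\perp}.
\end{equation}
The next two lemmas are well known.

\begin{lemma}\label{lem:ess}
For $w\in W$ and $m\ge1$ we have $\Pc(w)_\infty=\Pc(w^m)_\infty$.
\end{lemma}
\begin{proof}
The element $w$ normalises $E=\Pc(w^m)_\infty$, so $w=eu$ with $e\in E$ and $u\in C_W(E)$. Then $u^m\in\Pc(w^m)_\fin$, so $u$ lies in a finite parabolic subgroup $F$ of $C_W(E)$. By \eqref{eq:normaliser} the group $E\times F$ is parabolic, whence $E\le\Pc(w)\le E\times F$.
\end{proof}

\begin{lemma}\label{lem:infcent}
If $U\subseteq S$ is a non-spherical clique and $v\in U$, then $C_{W_U}(v)$ is infinite.
\end{lemma}
\begin{proof}
Otherwise only finitely many edges $\{w,ws\}$ of the Cayley graph of $W_U$ satisfy $wsw^{-1}=v$. These edges cut the graph into two halves exchanged by $v$, so $W_U$ has more than one end. By Stallings' theorem it acts on a tree with no fixed point. This contradicts \cite[I.6.5]{Serre}, as the generators and their pairwise products have finite order.
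\end{proof}

\subsection{Spherical Artin groups}
Let $X$ be spherical and let $\Delta_X$ be the positive lift of the longest element of $W_X$. Then $A_X$ is torsion-free, and $\Delta_X^2$ is pure and central in $A_X$ \cite{BS,Deligne}. A \emph{Coxeter element} of $A_X$ is a product of all the elements of $X$, each taken once, in any order. If $X$ is irreducible with Coxeter number $h$, then all Coxeter elements $\delta$ are conjugate and satisfy $\delta^h=\Delta_X^2$; see \cite[V.6.1]{Bourbaki} and \cite[Section 5.8]{BS}. So for every spherical $X$ we can fix $N\ge1$ such that
\[\zeta_X:=\delta^N\]
is central in $A_X$ and independent of the Coxeter element $\delta$. Comparing Coxeter elements of the form $abg$ and $bag$, we see that
\begin{equation}\label{eq:abelian}
\text{a quotient of $A_X$ in which all Coxeter elements die is Abelian.}
\end{equation}

\begin{thm}[{\cite[Corollary 8.3]{CGGW}}]\label{thm:CGGW}
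Let $P$ be a parabolic subgroup of a spherical Artin group $A_X$. If $y\in A_X$ and $y^m\in P$ for some $m\ge1$, then $y\in P$.
\end{thm}

We also use that the squares of two non-commuting standard generators of any Artin group generate a free group of rank two \cite{CrispParis}.

\subsection{Actions on trees}
Actions on trees are simplicial and without inversions. A group \emph{splits over} $H$ if it acts on a tree with no fixed vertex and one orbit of edges, with $H$ an edge stabiliser. The centraliser of a loxodromic element acts on its axis by translations; so an elliptic element of this centraliser fixes the axis pointwise. The following adapts an argument of Mihalik and Tschantz \cite{MT}; compare \cite{GH,JMS}.

\begin{lemma}\label{lem:elliptic}
Let $A$ act on a tree $T$, and suppose that every element of $X\subseteq S$ is elliptic. Then either $A_X$ fixes a vertex, or $A_\Sigma$ fixes an edge for some $\Sigma$ separating $X$. In particular, if $X$ is a clique then $A_X$ fixes a vertex.
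\end{lemma}
\begin{proof}
Let $a,b\in X$ be adjacent. Both commute with $(ab)^{m_{ab}}$. If $ab$ were loxodromic, both would fix its axis pointwise, which is absurd. So $ab$ is elliptic, and $\Fix(a)$ meets $\Fix(b)$ by \cite[I.6.5]{Serre}.

Suppose that $A_X$ fixes no vertex. By Helly's property, two elements of $X$ have disjoint fixed trees. Take an edge $e$ on the segment joining these trees, and let $\Sigma$ be the set of elements of $X$ which fix $e$. The fixed tree of each element of $X-\Sigma$ lies on one side of $e$. Both sides occur, and adjacent elements give the same side. Thus $\Sigma$ separates $X$.
\end{proof}

\section{Walls and roots}\label{sec:walls}
Let $R$ be the set of reflections of $W$, which we also call \emph{walls}, and let $R_X=R\cap W_X$. The group $W$ acts on $R$ by $w\cdot r=wrw^{-1}$. Given a word $\omega=s_1^{\varepsilon_1}\cdots s_n^{\varepsilon_n}$ with $s_i\in S$ and $\varepsilon_i=\pm1$, put $w_i=s_1\cdots s_i\in W$. We say that the $i$-th letter \emph{crosses} the wall $r_i=w_{i-1}\cdot s_i$ with sign $\varepsilon_i$, and we set $R(\omega)=\{r_1,\dots,r_n\}$.

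\begin{lemma}\label{lem:colour}
Let $L$ be a group and $\kappa\colon R\to L$ a map such that $\kappa(r)$ and $\kappa(r')$ commute whenever $rr'$ has finite order. Then
\[\theta_\kappa(\omega)=\kappa(r_1)^{\varepsilon_1}\cdots\kappa(r_n)^{\varepsilon_n}\]
depends only on the element of $A$ represented by $\omega$. If $\kappa$ is constant on the orbits of $M\le W$, then $\theta_\kappa$ is a homomorphism on $\pi^{-1}(M)$.
\end{lemma}
\begin{proof}
A cancelling pair of letters crosses one wall twice with opposite signs. The two sides of an Artin relation, placed after the same prefix, cross each reflection of the same finite dihedral subgroup once. This proves the first assertion. For the second, note that placing a word for $g$ before $\omega$ replaces each $r_i$ by $\bar g\cdot r_i$.
\end{proof}

Taking $L=\Z[R]$ and $\kappa(r)=r$ gives the classical linking cocycle $\lambda(g)=\sum\varepsilon_ir_i$. It satisfies $\lambda(gh)=\lambda(g)+\bar g\cdot\lambda(h)$, and so
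\begin{equation}\label{eq:conj}
\lambda(hgh^{-1})=\bar h\cdot\lambda(g)+\lambda(h)-\bar h\bar g\bar h^{-1}\cdot\lambda(h).
\end{equation}
In particular $\lambda$ is additive and equivariant on pure elements. If $g\in A_X$ then $\lambda(g)$ is supported on $R_X$. If $X$ is spherical then $\lambda(\Delta_X^2)=2\sum_{r\in R_X}r$. Consequently the elements $\Delta_{X_i}^2$, for a maximal chain $X_1\subset X_2\subset\dots\subset X$ of non-empty sets, generate a copy of $\Z^{|X|}$.

The next lemma is a reformulation of the retraction of Godelle--Paris, Charney--Paris and Blufstein--Paris \cite{GP,ChP,BP}, which is studied further in \cite{Godelle,DGM}.

\begin{lemma}\label{lem:retraction}
Let $Q=d^{-1}W_Yd$, where $d$ is the shortest element of $W_Yd$. There is a homomorphism $\rho\colon\pi^{-1}(Q)\to A_Y$ such that:
\begin{enumerate}
\item $\overline{\rho(g)}=d\bar gd^{-1}$ for all $g$;
\item if $\omega$ represents $g$, then $\rho(g)$ is represented by a word having one letter, of the same sign, for each crossing by $\omega$ of a wall in $Q$; the set $Z\subseteq Y$ of generators in this word satisfies $d^{-1}W_Zd=\langle R(\omega)\cap Q\rangle$;
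\item if $d=1$, then $\rho$ is the identity on $A_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $dw_i=u_id_i$, with $u_i\in W_Y$ and $d_i$ shortest in $W_Yd_i$. By Deodhar's lemma \cite[Lemma 2.1.2]{GeckPfeiffer} there are two possibilities. If $r_i\notin Q$, then $d_i=d_{i-1}s_i$ and $u_i=u_{i-1}$. If $r_i\in Q$, then $t_i=d_{i-1}s_id_{i-1}^{-1}$ belongs to $Y$, and
\[d_i=d_{i-1},\qquad u_i=u_{i-1}t_i,\qquad dr_id^{-1}=u_{i-1}t_iu_{i-1}^{-1}.\]
Let $\rho(g)$ be the ordered product of the $t_i^{\varepsilon_i}$ over those $i$ with $r_i\in Q$. This is the image of $\tilde dg$ under the set-retraction $A\to A_Y$ of \cite[Proposition 2.3]{BP}, so it does not depend on $\omega$. If $\bar g\in Q$ then $d_n=d=d_0$, so $\rho$ is multiplicative on $\pi^{-1}(Q)$. The three properties follow from the displayed formulas.
\end{proof}

We can now transfer part of Theorem~\ref{thm:CGGW} to an arbitrary Artin group.

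\begin{prop}\label{prop:roots}
Let $y\in A$, let $m\ge1$, and let $\omega$ be a word representing $y^m$.
\begin{enumerate}
\item The group $\Pc(\bar y)_\fin$ is generated by a subset of the finite set $R(\omega)$.
\item If $y^m\in A_X$, then $\bar y\in W_X$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:retraction} to $Q=\Pc(\bar y)$ and to the word $\omega$. Write $Y=Y_1\sqcup Y_2$ according to the decomposition $Q=Q_\fin\times Q_\infty$, and let $\rho(y)=(y_1,y_2)\in A_{Y_1}\times A_{Y_2}$. As $\rho(y)^m\in A_Z$, we have $y_1^m\in A_{Z\cap Y_1}$. Since $Y_1$ is spherical, Theorem~\ref{thm:CGGW} gives $y_1\in A_{Z\cap Y_1}$. Hence $d\bar yd^{-1}\in W_{(Z\cap Y_1)\cup Y_2}$, and the minimality of $Q$ forces $Y_1\subseteq Z$. Therefore $Q_\fin\le\langle R(\omega)\cap Q\rangle$. Every reflection of $Q$ lies in $Q_\fin$ or in $Q_\infty$, so $Q_\fin=\langle R(\omega)\cap Q_\fin\rangle$.

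For (2), choose $\omega$ to be a word in $X$. Then $Q_\fin\le W_X$ by (1), and $Q_\infty\le\Pc(\bar y^m)\le W_X$ by Lemma~\ref{lem:ess}.
\end{proof}

\section{Spherical splittings of Artin groups}\label{sec:spherical}

\begin{defn}
An element of a group $H$ is \emph{periodic} if some positive power of it is central in $H$. Let $\Per(H)$ be the normal subgroup generated by the periodic elements. We call $H$ \emph{quasi-spherical} if every subgroup of $H/\Per(H)$ is finitely generated. An action of $A$ on a tree is \emph{admissible} if each edge stabiliser is contained in a quasi-spherical subgroup of $A$.
\end{defn}

Spherical Artin groups are quasi-spherical by \eqref{eq:abelian}.

\begin{thm}\label{thm:main}
In every admissible action of $A$ on a tree:
\begin{enumerate}
\item each loxodromic generator $v\in S$ has spherical star;
\item if $\Lambda\subseteq S$ is not spherical and has no separating spherical subgraph, then $A_\Lambda$ fixes a vertex.
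\end{enumerate}
\end{thm}

This implies Theorem~\ref{intro:main}. Indeed, a separating spherical subgraph gives a visual splitting over a spherical subgroup. If $\Gamma$ is itself spherical, then $A$ splits as an HNN extension over the kernel of the map $A\to\Z$ sending each generator to $1$. For all other graphs, (2) with $\Lambda=S$ shows that there is no splitting over a subgroup of a spherical subgroup.

The proof occupies the rest of this section. We start with two lemmas which bound orbits of walls. In both, $H$ is a subgroup of $A$ and $M=\pi(\Per(H))$, a normal subgroup of $\bar H=\pi(H)$.

\begin{lemma}\label{lem:Morbits}
Let $X\subseteq S$ be irreducible and non-spherical. Suppose that, for each $z\in Z(H)$, some positive power of $\bar z$ centralises $W_X$. Then every $r\in R_X$ has finite $M$-orbit.
\end{lemma}
\begin{proof}
For $z\in Z(H)$ let $E_z=\Pc(\bar z)_\infty$, and let $E$ be the smallest parabolic subgroup containing all the $E_z$. It is essential, since $E_z\le E_\infty$ for all $z$. It is normalised by $\bar H$, since each $E_z$ is. By \eqref{eq:normaliser} and Lemma~\ref{lem:ess} we have $E_z\le W_{X^\perp}$ for all $z$. Hence $E\le W_{X^\perp}$, and $E$ fixes $R_X$ pointwise. By \eqref{eq:normaliser} again, $\bar H\le E\times C_W(E)$. If $q$ denotes the projection to the second factor, it is enough to show that $q(M)$ is finite.

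Let $y\in H$ satisfy $y^m=z\in Z(H)$ with $m\geq 1$. Every $H$-conjugate $y'$ of $y$ is also an $m$-th root of $z$. By Lemma~\ref{lem:ess} and Proposition~\ref{prop:roots}(1), we have $\bar y'\in F\times E_z$, where $F$ belongs to a finite list of finite groups depending only on $z$. So $q(\bar y)$ has finite order, and has finitely many conjugates in $q(\bar H)$. A finite, conjugation-invariant set of torsion elements generates a finite group, by Dietzmann's lemma \cite[14.5.7]{Robinson}. Thus $q(M)$ is locally finite. As $W$ is virtually torsion-free, $q(M)$ is finite.
\end{proof}

\begin{lemma}\label{lem:Horbits}
Let $H$ be quasi-spherical, let $k\in H$ be pure, and let $r\in R$ have finite $M$-orbit. If the coefficients of $\lambda(k)$ on $M\cdot r$ have non-zero sum, then $r$ has finite $\bar H$-orbit.
\end{lemma}
\begin{proof}
Suppose not. All $M$-orbits in $\bar H\cdot r$ have the same finite size, so they form an infinite set $\Omega$, on which $\bar H$ acts transitively. Define $\kappa\colon R\to\Z[\Omega]$ by sending each wall in $\bar H\cdot r$ to its $M$-orbit, and all other walls to $0$. By Lemma~\ref{lem:colour}, $\theta=\theta_\kappa$ is a homomorphism on $H_0=H\cap\pi^{-1}(M)$. By \eqref{eq:conj},
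\[\theta(hgh^{-1})=\bar h\cdot\theta(g)\qquad\text{for all }h\in H,\ g\in H_0.\]
If $z\in Z(H)$, then $\theta(z)$ is invariant and finitely supported, hence zero. Since $\Z[\Omega]$ is torsion-free, $\theta$ vanishes on $\Per(H)$. So $\theta(H_0)$ is a quotient of $H_0/\Per(H)$, and is finitely generated. The union of the supports of its elements is then a finite invariant subset of $\Omega$, and must be empty. This contradicts $\theta(k)\ne0$.
\end{proof}

\begin{prop}\label{prop:parabolic}
If $A_X$ is contained in a quasi-spherical subgroup $H\le A$, then $X$ is spherical.
\end{prop}
\begin{proof}
Otherwise, after passing to a factor, we may assume that $X$ is irreducible and non-spherical. As $Z(H)$ centralises $A_X$, Lemma~\ref{lem:Morbits} applies. For $s\in X$ we have $\lambda(s^2)=2s$, so $s$ has finite $W_X$-orbit by Lemma~\ref{lem:Horbits}. The centre of $W_X$ therefore has finite index. This is impossible, since the centre is finite and $W_X$ is not.
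\end{proof}

We turn to loxodromic generators. If $A$ acts on a tree and $v\in S$ is loxodromic, translation along its axis defines a homomorphism $\tau\colon C_A(v)\to\Z$ with $\tau(v)\neq0$. Its kernel, which we denote by $K_v$, fixes every edge of the axis.

\begin{lemma}\label{lem:Kv}
Let $v\in S$ be loxodromic and let $U=\st(v)$.
\begin{enumerate}
\item For each $t\in\lk(v)$ there is a pure element $k_t\in K_v\cap A_{\{v,t\}}$ such that $\lambda(k_t)$ is positive on $R_{\{v,t\}}-\{v\}$.
\item The image of $K_v\cap A_U$ in $W$ has finite index in $C_{W_U}(v)$.
\item If $U$ is spherical, then $K_v$ contains $\Z^{|\lk(v)|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $k_t=\Delta_{\{v,t\}}^{2i}v^{2j}$, with $i>0$ and $j$ chosen so that $\tau(k_t)=0$.

For (2), let $w\in C_{W_U}(v)$ be shorter than $wv$. Then $\tilde wv$ and $v\tilde w$ are both the positive lift of $wv=vw$, so $\tilde w$ commutes with $v$. It follows that $C_{A_U}(v)$ maps onto $C_{W_U}(v)$. Moreover $(K_v\cap A_U)\langle v^2\rangle$ has finite index in $C_{A_U}(v)$, and $v^2$ is pure.

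For (3), a maximal chain from $\{v\}$ to $U$ gives a copy of $\Z^{|U|}$ in $C_A(v)$.
\end{proof}

\begin{prop}\label{prop:lox}
If $v\in S$ is loxodromic and $K_v$ is contained in a quasi-spherical subgroup $H\le A$, then $U=\st(v)$ is spherical.
\end{prop}
\begin{proof}
We rule out the two ways in which $U$ could fail to be spherical.

\medskip\noindent\textbf{Case I: there are non-adjacent vertices $b,c\in\lk(v)$.}
Let $Y=S-\{b,c\}$. In the Bass--Serre tree of $A=A_{S-\{c\}}*_{A_Y}A_{S-\{b\}}$, let $e$ be the base edge, with stabiliser $A_Y$. The element $k_b$ fixes one endpoint of $e$. It does not fix $e$, because $\lambda(k_b)$ is non-zero at $b\notin W_Y$. Likewise $k_c$ fixes the other endpoint and not $e$. So $e$ is the segment joining $\Fix(k_b)$ to $\Fix(k_c)$. Since $Z(H)$ preserves both trees, it fixes $e$; that is, $Z(H)\le A_Y$. By Proposition~\ref{prop:roots}(2),
\[\Per(H)\le H_1:=H\cap\pi^{-1}(W_Y).\]

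Let $\alpha,\beta$ be a basis of $F_2$. Define $\kappa\colon R\to F_2$ to be $\alpha$ on $W_Y\cdot b$, $\beta$ on $W_Y\cdot c$, and $1$ elsewhere. These two orbits lie in different factors of $W=W_{S-\{c\}}*_{W_Y}W_{S-\{b\}}$ and avoid $W_Y$. So they are disjoint, and a product of one wall from each has infinite order. Lemma~\ref{lem:colour} therefore gives a homomorphism $\theta\colon H_1\to F_2$.

A word in $v$ and $b$ crosses no wall of $W_Y\cdot c$, and $\kappa(v)=1$. Hence $\theta(k_b)$ is a positive power of $\alpha$. Similarly $\theta(k_c)$ is a positive power of $\beta$. The group $\theta(Z(H))$ commutes with both, so it is trivial. As $F_2$ is torsion-free, $\theta$ vanishes on $\Per(H)$. Thus $H_1/\Per(H)$ maps onto a non-Abelian free group, and so has a subgroup which is not finitely generated. This is a contradiction.

\medskip\noindent\textbf{Case II: $U$ is a non-spherical clique.}
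Let $K=K_v\cap A_U$. By Lemmas~\ref{lem:infcent} and~\ref{lem:Kv}(2), its image $\bar K$ is infinite. As $W_U$ has finite centre, some $s\in U$ has infinite $\bar K$-orbit, and clearly $s\ne v$. This orbit lies in the irreducible factor $W_X$ of $W_U$ containing $s$, so $X$ is not spherical.

We check the hypothesis of Lemma~\ref{lem:Morbits}. Let $z\in Z(H)$. For each $t\in\lk(v)$, the element $\bar z$ fixes $\lambda(k_t)$, so it permutes the finite support of this vector. Hence a positive power of $\bar z$ centralises every wall in $\bigcup_{t}R_{\{v,t\}}-\{v\}$. These walls include $X-\{v\}$. If $v\in X$, then some $t\in X$ does not commute with $v$, and they include both $t$ and $tvt$. In either case they generate a group containing $W_X$, as required.

So all walls of $R_X$ have finite orbit under $M=\pi(\Per(H))$. In particular $(M\cdot v)\cap R_X$ is finite, and we can choose $g\in K$ such that $r=\bar g\cdot s$ is not in $M\cdot v$. The vector $\lambda(gk_sg^{-1})=\bar g\cdot\lambda(k_s)$ is positive at $r$, and non-negative away from $\bar g\cdot v=v$. Its coefficients on $M\cdot r$ thus have positive sum. By Lemma~\ref{lem:Horbits} the orbit $\bar H\cdot r$ is finite. But it contains $\bar K\cdot s$, a contradiction.
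\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $K_v$ fixes an edge, (1) follows from Proposition~\ref{prop:lox}. Now let $\Lambda$ be as in (2). If some $v\in\Lambda$ were loxodromic, then $\st(v)\cap\Lambda$ would be spherical, hence different from $\Lambda$, and the spherical subgraph $\lk(v)\cap\Lambda$ would separate $\Lambda$. So Lemma~\ref{lem:elliptic} applies to $\Lambda$, and Proposition~\ref{prop:parabolic} excludes its second alternative.
\end{proof}

\section{Abelian and dihedral splittings}\label{sec:small}

\subsection{Edge groups without free subgroups}

\begin{lemma}\label{lem:free}
If $v\in S$ and $C_A(v)$ does not contain $F_2$, then $\lk(v)$ is an Abelian clique and $\st(v)$ is exceptional.
\end{lemma}
\begin{proof}
Let $b,c\in\lk(v)$ be distinct. We claim that every $r\in R_{\{v,b\}}-\{v\}$ commutes with every $r'\in R_{\{v,c\}}-\{v\}$. Suppose not, and consider $x=\Delta^2_{\{v,b\}}$ and $x'=\Delta^2_{\{v,c\}}$, which lie in $C_A(v)$. It suffices to map $\langle x,x'\rangle$ onto a free group of rank two. Note that $r\notin W_{\{v,c\}}$ and $r'\notin W_{\{v,b\}}$.

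If $rr'$ has infinite order, apply Lemma~\ref{lem:colour} with $M=1$, $\kappa(r)=\alpha$, $\kappa(r')=\beta$, and $\kappa=1$ elsewhere. Then $x\mapsto\alpha^2$ and $x'\mapsto\beta^2$. Otherwise $Q=\Pc(\{r,r'\})$ is a finite parabolic subgroup of rank two. It differs from $W_{\{v,b\}}$ and $W_{\{v,c\}}$, so it meets them in $\langle r\rangle$ and $\langle r'\rangle$ respectively. By Lemma~\ref{lem:retraction}(2), $\rho(x)=t^2$ and $\rho(x')=t'^2$, where $t=drd^{-1}$ and $t'=dr'd^{-1}$ are non-commuting standard generators. These squares generate a free group of rank two, and the claim follows.

In particular $b$ and $c$ commute, so $\lk(v)$ is an Abelian clique. Also $b$ commutes with $vcv$. The unit roots of these two reflections have inner product $-2\cos(\pi/m_{vb})\cos(\pi/m_{vc})$, so one of $m_{vb}$, $m_{vc}$ equals $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:abelian}]
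A separating Abelian clique on $k$ vertices gives a visual splitting over $\Z^k$. If $\Gamma$ is exceptional on $k+1$ vertices, then $A$ is $\Z^{k+1}$ or $\Z^{k-1}\times\da m$. Both split over $\Z^k$, because $\da m$ splits over $\Z$, as the presentations \eqref{eq:dihedral} below show.

Conversely, let $A$ split over a subgroup $H$ not containing $F_2$. If all generators are elliptic, then Lemma~\ref{lem:elliptic} gives a separating $\Sigma$ such that $A_\Sigma$ embeds in $H$. So $\Sigma$ is an Abelian clique and $H$ contains $\Z^{|\Sigma|}$. If some generator $v$ is loxodromic, then $K_v$ embeds in $H$. As $C_A(v)/K_v$ is cyclic, $C_A(v)$ does not contain $F_2$. By Lemmas~\ref{lem:free} and~\ref{lem:Kv}(3), $\lk(v)$ is an Abelian clique and $H$ contains $\Z^{|\lk(v)|}$. Either $\lk(v)$ separates $\Gamma$, or $\Gamma=\st(v)$ is exceptional. All the assertions follow.
\end{proof}

\subsection{Dihedral edge groups}
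For $n\ge3$ there are well-known presentations
\begin{equation}\label{eq:dihedral}
\da n\cong\langle x,y\mid x^2=y^n\rangle\ \ (n\text{ odd}),\qquad
\da n\cong\langle x,y\mid [x,y^{n/2}]\rangle\ \ (n\text{ even}).
\end{equation}
The centre is generated by $z=y^n$ or $z=y^{n/2}$ respectively. The central quotient is $\Z/2*\Z/n$ or $\Z*\Z/(n/2)$, where non-trivial elements have cyclic centralisers. This has the following consequences.
\begin{itemize}
\item[(D1)] The centraliser of a non-central element is cyclic if the element is periodic, and is of the form $\langle z\rangle\times\Z$ otherwise. Every copy of $\Z^2$ contains a positive power of $z$, and there is no copy of $\Z^3$.
\item[(D2)] A $k$-th root of $z$ has order $k$ modulo the centre. So the set of $k\ge1$ for which $z$ is a $k$-th power consists of $2$ and the divisors of $n$ if $n$ is odd, and of the divisors of $n/2$ if $n$ is even. This set determines $n$.
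\end{itemize}

\begin{lemma}\label{lem:label}
Let $\{a,b\}$ be an edge of $\Gamma$. If $A_{\{a,b\}}\le H\le A$ and $H\cong\da n$, then $n=m_{ab}$.
\end{lemma}
\begin{proof}
This is clear if $n=2$, so let $n\ge3$. Put $D=A_{\{a,b\}}$ and let $z$ generate $Z(H)$. By (D1), $z^l\in D$ for some $l\ge1$. By Proposition~\ref{prop:roots}(2), all periodic elements of $H$ lie in the domain of the retraction $\rho\colon\pi^{-1}(W_{\{a,b\}})\to D$ of Lemma~\ref{lem:retraction}. Now $z$ and $\rho(z)$ are commuting elements of the torsion-free group $H$ with the same $l$-th power, so $z=\rho(z)\in D$. Applying $\rho$ to roots shows that $z$ is a $k$-th power in $H$ if and only if it is one in $D$.

If $D\cong\Z^2$, then $z$ is not a proper power in $D$ by (D1), contradicting (D2). So $D$ is not Abelian, and (D1) gives $Z(D)\le\langle z\rangle$. Thus $z$ generates $Z(D)$, and (D2) gives $n=m_{ab}$.
\end{proof}

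\begin{proof}[Proof of Theorem~\ref{intro:dihedral}]
A separating edge labelled $n$ gives a visual splitting. Conversely, let $A$ split over a copy of $\da n$. If all generators are elliptic, then $A_\Sigma$ fixes an edge for some separating $\Sigma$. This subgraph is spherical by Proposition~\ref{prop:parabolic}, and $|\Sigma|\le2$ as $\da n$ does not contain $\Z^3$. By the hypotheses on $\Gamma$ it is an edge, and its label is $n$ by Lemma~\ref{lem:label}.

Now let $v\in S$ be loxodromic, and let $H$ be the stabiliser of an edge of its axis. By Theorem~\ref{thm:main} and Lemma~\ref{lem:Kv}(3), $U=\st(v)$ is spherical and $|\lk(v)|\le2$. Since $|S|\ge4$, the link separates $\Gamma$, so it is an edge $\{a,b\}$. We show that $m_{ab}=n$. By Lemma~\ref{lem:label}, this holds whenever $a$ and $b$ fix the axis of $v$.

If $a$ were loxodromic, the same reasoning would give $\lk(a)=\{v,b\}$, and $b$ would separate $\Gamma$. So $a$ is elliptic, and so is $b$. Neither is conjugate to $v$, so $m_{va}$ and $m_{vb}$ are even. By the classification of finite Coxeter groups we may assume that $m_{va}=2$, so that $a$ fixes the axis, and that we are in one of three cases.

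\medskip\noindent\textbf{Case I: $m_{vb}=2$.} Then $b$ fixes the axis too.

\medskip\noindent\textbf{Case II: $m_{vb}=4$ and $m_{ab}=3$.} We use the cyclic symmetry of the Artin group of type $B_3$, as in \cite{KP}. The element $\delta=vba$ conjugates $b$ to $a$, and $\delta^3$ is central in $A_U$. So $\delta$ cyclically permutes $b$, $a$ and $c=\delta a\delta^{-1}$. As $a$ and $b$ have a common fixed point, the fixed trees of $a,b,c$ meet pairwise. Their intersection is therefore a non-empty subtree. It is invariant under $\delta$, $a$ and $b$, hence under $v$, so it contains the axis.

\medskip\noindent\textbf{Case III: $m_{ab}=2$.} The element $u=\Delta^2_{\{v,b\}}$ commutes with $v$ and $b$. If $u$ is loxodromic, it has the same axis as $v$, and $b$ fixes that axis. Otherwise $H$ contains $\langle a,u\rangle\cong\Z^2$, which is central in $A_U$. Suppose that $n\ge3$, and let $z$ generate $Z(H)$. By (D1), $z^l=u^ja^i$ for some $l\ge1$.

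If $j\ne0$, then $z^l$ is central in $A_U$ and is not in $A_{\{a,b\}}$, as $\lambda(z^l)$ is non-zero at $v$. So it fixes only the vertex $A_U$ in the Bass--Serre tree of $A_U*_{A_{\{a,b\}}}A_{S-\{v\}}$. This gives $H\le A_U$, so $Z(H)$ contains $\Z^2$, a contradiction. If $j=0$, then $a$ is periodic in $H$ and has non-cyclic centraliser, so $a\in\langle z\rangle$. Then $a$ is a proper power, which is impossible because some homomorphism $A\to\Z$ sends $a$ to $1$. Hence $n=2=m_{ab}$.
\end{proof}

\section{The decomposition into chunks}\label{sec:JSJ}

\begin{lemma}\label{lem:decomposition}
The chunks of $\Gamma$ are the vertices of a finite tree in which adjacent chunks have spherical intersection, and the chunks containing any given $s\in S$ span a subtree.
\end{lemma}
\begin{proof}
A \emph{tree decomposition} of $\Gamma$ is a finite tree whose vertices are labelled by subgraphs, called pieces, such that each vertex and each edge of $\Gamma$ lies in a piece, and the pieces containing a given vertex span a subtree. By Helly's property, every clique lies in a piece.

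By induction on $|S|$, there is a tree decomposition in which adjacent pieces have spherical intersection and no piece has a separating spherical subgraph. Indeed, if a spherical $\Sigma$ separates $\Gamma$, write $\Gamma$ as the union of two proper full subgraphs meeting in $\Sigma$. Decompose both, and join a piece containing $\Sigma$ on one side to such a piece on the other. After contracting every edge along which one piece is contained in the other, we may assume that no piece is contained in another.

Now let $\Lambda$ be a subgraph with no separating spherical subgraph. For each edge of the tree, $\Lambda$ lies in the union of the pieces on one side; otherwise the intersection of $\Lambda$ with both pieces of that edge would separate it. Orient each edge towards such a side. Then $\Lambda$ lies in the piece at a sink. It follows that the pieces are exactly the chunks.
\end{proof}

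\begin{defn}\label{defn:trees}
Fix a tree as in Lemma~\ref{lem:decomposition}, and give it vertex groups $A_\Lambda$ and edge groups $A_{\Lambda_1\cap\Lambda_2}$. Comparing presentations, this tree of groups has fundamental group $A$. Let $T_\Gamma$ be its Bass--Serre tree, and $p_\Lambda$ the base vertex with stabiliser $A_\Lambda$. A vertex $p=gp_\Lambda$ is \emph{spherical} if $\Lambda$ is, and then we put $\zeta_p=g\zeta_\Lambda g^{-1}$.

If $\Lambda=\Sigma\sqcup\{v\}$ is toral, the edge groups at $\Lambda$ lie in $A_\Sigma$. We may thus replace the vertex group $A_\Sigma\times\langle v\rangle$ by $A_\Sigma$, and attach a loop with edge group $A_\Sigma$ and stable letter $v$. Doing so for all toral chunks gives a graph of groups whose Bass--Serre tree we call $J_\Gamma$.
\end{defn}

Both $T_\Gamma$ and $J_\Gamma$ are admissible. We call a subgroup of $A$ \emph{universally elliptic} if it fixes a vertex in every admissible action.

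\begin{thm}\label{thm:JSJ}
The following subgroups are universally elliptic:
\begin{enumerate}
\item $A_\Lambda$, for every non-spherical chunk $\Lambda$;
\item $A_\Sigma$, for every clique $\Sigma$ each of whose vertices lies in at least two chunks; this includes all edge groups of $T_\Gamma$ and $J_\Gamma$.
\end{enumerate}
Moreover $T_\Gamma$ is a JSJ tree, in the sense of \cite{GL}, over subgroups of quasi-spherical subgroups and relative to the generators with spherical star.
\end{thm}
\begin{proof}
Item (1) is Theorem~\ref{thm:main}(2). Suppose that $\st(v)$ is spherical, and let $\Lambda$ be a chunk containing $v$. As $\lk(v)\cap\Lambda$ does not separate $\Lambda$, we have $\Lambda\subseteq\st(v)$. Since $\st(v)$ is a clique, maximality gives $\Lambda=\st(v)$. So $v$ lies in only one chunk, and (2) follows from Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:elliptic}.

Finally, take an admissible action in which the generators with spherical star are elliptic. Then all generators are elliptic, so each spherical chunk parabolic fixes a vertex by Lemma~\ref{lem:elliptic}. Thus all vertex stabilisers of $T_\Gamma$ are elliptic in every such action, which implies that $T_\Gamma$ is a JSJ tree.
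\end{proof}

\begin{lemma}\label{lem:unique}
Let $\Lambda$ be a chunk.
\begin{enumerate}
\item The only vertex of $T_\Gamma$ fixed by $A_\Lambda$ is $p_\Lambda$. In particular, distinct chunks give non-conjugate subgroups.
\item If $\Lambda$ is spherical, then $\zeta_\Lambda$ fixes only $p_\Lambda$, and so $C_A(\zeta_\Lambda)=A_\Lambda$.
\item Let $N$ be a normal subgroup of $A_\Lambda$ with $A_\Lambda/N\cong\Z$. If $N$ fixes a vertex other than $p_\Lambda$, then $\Lambda=\Sigma\sqcup\{v\}$, where $v$ commutes with $\Sigma$, the subgraph $\Sigma$ lies in another chunk, and $N=A_\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A normal subgroup of $A_\Lambda$ which fixes a second vertex fixes an edge at $p_\Lambda$. By normality it lies in $A_\Sigma$, where $\Sigma\subsetneq\Lambda$ is the intersection of $\Lambda$ with an adjacent chunk. This proves (1). It also proves (2), because $\zeta_\Lambda$ is a positive word involving every letter of $\Lambda$, so that $\lambda(\zeta_\Lambda)$ is not supported on $R_\Sigma$.

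In (3), the inclusion $N\le A_\Sigma$ makes $A_\Sigma$ normal in $A_\Lambda$. Then $W_\Sigma$ is normal in $W_\Lambda$, which forces $\Sigma$ to commute with $\Lambda-\Sigma$. So the non-trivial Artin group $A_{\Lambda-\Sigma}\cong A_\Lambda/A_\Sigma$ is a quotient of $A_\Lambda/N\cong\Z$. Hence $\Lambda-\Sigma$ is a single vertex and $N=A_\Sigma$.
\end{proof}

\section{Isomorphism invariance of chunk parabolics}\label{sec:iso}
We follow the plan of \cite{JMS}, first comparing vertex groups and then counting loops. The additional difficulty is that spherical chunk parabolics need not be universally elliptic.

\begin{proof}[Proof of Theorem~\ref{intro:iso}]
Use $\varphi$ to identify both Artin groups with one group $G$, which acts on $T=T_\Gamma$ and on $T'=T_{\Gamma'}$. Admissibility does not depend on the Artin presentation. We write $G_p$ for the stabiliser of a point $p$. Each claim below also holds with $\Gamma$ and $\Gamma'$ exchanged.

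\begin{claim}\label{claim:nonsph}
The non-spherical vertices of $T$ and of $T'$ have the same stabilisers.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:nonsph}]
Let $p\in T$ be non-spherical. By Theorem~\ref{thm:JSJ}, $G_p$ fixes a vertex $p'\in T'$, and $p'$ is non-spherical by Proposition~\ref{prop:parabolic}. In turn $G_{p'}$ fixes a vertex of $T$, which must be $p$ by Lemma~\ref{lem:unique}(1). So $G_p=G_{p'}$.
\end{proof}

\begin{claim}\label{claim:ell}
If $\Lambda$ is a spherical chunk of $\Gamma$ and $\zeta_\Lambda$ is elliptic in $T'$, then $A_\Lambda$ is the stabiliser of a spherical vertex of $T'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:ell}]
Let $F\subseteq T'$ be the fixed tree of $\zeta_\Lambda$, which is $A_\Lambda$-invariant. All its vertices are spherical, by Claim~\ref{claim:nonsph} and Lemma~\ref{lem:unique}(2). A Coxeter element $\delta$ of $A_\Lambda$ is a root of $\zeta_\Lambda$, so it fixes a vertex of $F$. Whenever it fixes a vertex $p'\in F$, it fixes all edges of $F$ at $p'$, by Theorem~\ref{thm:CGGW} applied in $G_{p'}$. So $\delta$ fixes $F$ pointwise. By \eqref{eq:abelian}, $A_\Lambda$ acts on $F$ through an Abelian group.

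Let $p',p''$ be vertices of $F$. The elements $\zeta_{p'}$ and $\zeta_{p''}$ commute with $\zeta_\Lambda$, so they lie in $A_\Lambda$, and their actions on $F$ commute. Hence $\zeta_{p''}$ fixes the unique fixed vertex of $\zeta_{p'}$, and $p'=p''$. So $F=\{p'\}$ and $A_\Lambda\le G_{p'}$.

Now $\zeta_{p'}\in A_\Lambda$ is elliptic in $T$, so the same argument shows that $G_{p'}$ fixes a vertex of $T$. This vertex is $p_\Lambda$ by Lemma~\ref{lem:unique}(1), so $A_\Lambda=G_{p'}$.
\end{proof}

The next two claims use the following observation.
\begin{itemize}
\item[$(*)$] Let $\Lambda$ be a spherical chunk of $\Gamma$, and let $N\le A_\Lambda$ fix a vertex $p'\in T'$. If $p'$ is non-spherical, or if $\zeta_{p'}\notin A_\Lambda$, then $N$ fixes a vertex of $T$ other than $p_\Lambda$.
\end{itemize}
In the first case this follows from Claim~\ref{claim:nonsph}. In the second, $N$ commutes with $\zeta_{p'}$, so it fixes $\zeta_{p'}p_\Lambda$.

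\begin{claim}\label{claim:lox}
If $\Lambda$ is a spherical chunk of $\Gamma$ and $\zeta_\Lambda$ is loxodromic in $T'$, then $\Lambda$ is toral.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:lox}]
The group $A_\Lambda$ acts by translations on the axis of $\zeta_\Lambda$. Let $N$ be the kernel of this action, and let $p'$ be a vertex of the axis. If $p'$ is spherical then $\zeta_{p'}\notin A_\Lambda$, since $\zeta_{p'}$ fixes $p'$ and no other vertex. By $(*)$ and Lemma~\ref{lem:unique}(3), $\Lambda=\Sigma\sqcup\{v\}$, where $v$ commutes with $\Sigma$, the subgraph $\Sigma$ lies in another chunk, and $N=A_\Sigma$. As $v\notin N$, it is loxodromic in $T'$. So $v$ lies in only one chunk, by Theorem~\ref{thm:JSJ}(2).
\end{proof}

\begin{claim}\label{claim:toral}
Let $\Lambda$ be a spherical chunk of $\Gamma$ and $\Lambda'$ a toral chunk of $\Gamma'$. If $A_\Lambda$ and $A_{\Lambda'}$ are conjugate, then $\Lambda$ is toral.
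\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:toral}]
After composing $\varphi$ with a conjugation, assume that $A_\Lambda=A_{\Lambda'}$. The base $\Sigma'$ of $\Lambda'$ lies in another chunk, so $N=A_{\Sigma'}$ fixes a vertex $p'\ne p_{\Lambda'}$ of $T'$. If $p'$ is spherical then $\zeta_{p'}\notin A_{\Lambda'}$. By $(*)$ and Lemma~\ref{lem:unique}(3), $\Lambda=\Sigma\sqcup\{v\}$, where $v$ commutes with $\Sigma$ and $\Sigma$ lies in another chunk. The tip of $\Lambda'$ is loxodromic in $J_{\Gamma'}$, so $A_\Lambda$ is not universally elliptic. By Theorem~\ref{thm:JSJ}(2) some vertex of $\Lambda$ lies in no other chunk, and this vertex can only be $v$.
\end{proof}

By the four claims, for each non-toral chunk $\Lambda$ of $\Gamma$ the group $A_\Lambda$ is conjugate to $A_{\Lambda'}$ for some non-toral chunk $\Lambda'$ of $\Gamma'$, which is spherical exactly when $\Lambda$ is. By Lemma~\ref{lem:unique}(1) and symmetry, this defines a bijection between the non-toral chunks.

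\medskip
It remains to match the toral chunks. Let $J=J_\Gamma$ and $J'=J_{\Gamma'}$. Each vertex stabiliser of $J$ is conjugate either to a non-toral chunk parabolic or to the group of a base. In the first case it stabilises a vertex of $J'$, and in the second it is universally elliptic. By symmetry, there are equivariant maps $f\colon J\to J'$ and $f'\colon J'\to J$, which we take to be linear on edges.

We now refine the invariance of the Betti number in a deformation space \cite{Forester,GLdef}. Let $\mathcal F$ be a family of subgroups of $G$, closed under conjugation and under passing to larger subgroups. Let $J_{\mathcal F}$ be the subforest of points $x\in J$ with $G_x\in\mathcal F$, and define $J'_{\mathcal F}$ likewise. The maps $f$ and $f'$ respect these subforests. Since $G_x$ fixes the segment $[x,f'f(x)]$, the straight-line homotopy from the identity to $f'f$ preserves $J_{\mathcal F}$, and similarly for $ff'$. These homotopies are equivariant, so the graphs $J_{\mathcal F}/G$ and $J'_{\mathcal F}/G$ are homotopy equivalent. As $J/G$ is a tree with loops attached, the first Betti number of $J_{\mathcal F}/G$ is the number of toral chunks of $\Gamma$ whose base group lies in $\mathcal F$. This number is therefore the same for $\Gamma$ and $\Gamma'$.

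Let $B=A_\Sigma$ be the group of a base in either graph. It does not properly contain a conjugate of itself. Indeed, by \cite[Theorem 1.1]{BP}, a conjugate of $B$ inside $B$ has the form $hA_Yh^{-1}$ with $Y\subseteq\Sigma$ and $h\in B$; comparing the finite images in the Coxeter group gives $Y=\Sigma$. Let $\mathcal F_1$ consist of the subgroups which contain a conjugate of $B$, and $\mathcal F_2$ of those which properly contain one. Then $\mathcal F_1-\mathcal F_2$ is the conjugacy class of $B$. Subtracting the two counts, we find that $\Gamma$ and $\Gamma'$ have equally many toral chunks with base group conjugate to $B$. Each of these chunks has parabolic subgroup isomorphic to $B\times\Z$. Matching them, one conjugacy class at a time, gives the required bijection.

Finally, $W_\Gamma$ is one-ended exactly when $\Gamma$ is a single non-spherical chunk \cite{MT}, and the bijection preserves this condition.
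\end{proof}

\end{document}
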